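\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\begin{document}
\title{Rough Singular Integrals on the Hardy-Lorentz Spaces $H^{p,q}(R^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much regularity a homogeneous kernel needs for its singular integral to map $H^{p,q}(R^n)$ into $L^{p,r}(R^n)$, $0<p\le1$, when regularity is measured in $L^t(S^{n-1})$, $t>1$. The conditions are necessary and sufficient for $r=\infty$, and have the best exponent for every $r$. At $p=1$ the answer depends on the dimension. In the plane no smoothness is needed when $1/q-1/r\ge1/2$. For $n\ge3$ there are kernels, continuous on the sphere, whose operators map no $H^{1,q}$, $q>1$, into weak $L^1$.
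\end{abstract}

How smooth must a kernel be for its singular integral to act on a given space near $L^1$? Two lines of work suggest opposite answers. On the Hardy-Lorentz spaces $H^{1,q}$, $q>1$, and in particular on Weak $H^1$, the known theorems ask for more than H\"ormander's condition, see \cite{FS} and \cite{AT}. On the other hand, the homogeneous operators
\[T_\Omega f(x)={\rm p.v.}\int_{R^n}\frac{\Omega(y/|y|)}{|y|^n}\,f(x-y)\,dy\]
are of weak type $(1,1)$, and map $H^1$ into $L^{1,2}$, when $\Omega$ has mean zero and satisfies only a size condition, see \cite{Se} and \cite{ST}. To our knowledge it has remained open whether rough operators act on any $H^{1,q}$ with $q>1$ and, if they do not, how much smoothness is required.

We answer both questions, and their analogues for $p<1$. Fix $t>1$, and let $\omega_s$ be $2^{sn(1/p-1)}$ times the $L^t$ norm of the part of $\Omega$ of frequency about $2^s$. For $p\le q\le r\le\infty$, put
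\[\frac1u=\frac1p-\frac1q+\frac1r\,.\]
We prove that $T_\Omega$ maps $H^{p,q}$ into $L^{p,r}$ if $\{\omega_s\}\in\ell^u$, with one exception. When $p=1<q$ and $n\ge3$, it is the least non-increasing majorant of $\{\omega_s\}$ that should lie in $\ell^u$. For $r=\infty$ these conditions describe exactly the admissible classes of kernels, so the exception is a real one. In particular, every $\Omega\in L^t(S^1)$ with mean zero gives an operator from $H^{1,2}(R^2)$ into weak $L^1$, and nothing of the kind holds in higher dimensions.

Section 1 introduces the classes of kernels and contains four estimates for their dyadic pieces. In Section 2 we combine these with the atomic decomposition of $H^{p,q}$. The outcome is a bound for the distribution function of $T_\Omega f$ by a discrete convolution, from which the mapping properties follow. We then show that the bound is attained, and close with some consequences and with the reason why $t=1$ has to be excluded.

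\section{Homogeneous kernels}

Throughout, $n\ge2$, $S$ is the unit sphere of $R^n$, $0<p\le1$, $\beta=n(1/p-1)$, and $1<t\le\infty$. A prime on an exponent denotes its conjugate. Unless otherwise stated, the positive constants $c$ and $\varepsilon$ depend only on $n$ and the exponents. We compute Lorentz quasinorms by
\[\|F\|_{p,r}\sim\big\|\big\{2^k\,|\{|F|>2^k\}|^{1/p}\big\}\big\|_{\ell^r}\,.\]

Let $\omega=\{\omega_s\}_{s\ge0}$ be a bounded non-negative sequence. We say that $\Omega$ is \emph{of class} $\omega$ if
\[\Omega=\sum_{s\ge0}\Omega_s\,,\qquad \|\Omega_s\|_{L^t(S)}\le2^{-s\beta}\omega_s\,,\]
where $\Omega_s$ is a sum of spherical harmonics of degrees between $2^{s-1}$ and $2^{s+1}$. Thus $\Omega$ is a distribution with mean zero, and it is of class $\omega$ for some $\omega\in\ell^u$ exactly when it belongs to the Besov space $B^\beta_{t,u}(S)$.

We use some standard facts, see \cite{DX}. If $\Delta_S$ is the Laplace-Beltrami operator, then
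\begin{equation}\label{bern}
\|\Delta_S^a\Omega_s\|_t\le c_a\,2^{2as}\,\|\Omega_s\|_t
\end{equation}
for every integer $a$, of either sign. The smooth Littlewood-Paley decomposition on $S$ produces pieces $\Omega_s$ as above, by means of operators that are uniformly bounded on $L^t$. For these pieces $\|\Omega_s\|_t\le c\,\Lambda(2^{-s})$, where $\Lambda$ is the $L^t$ modulus of continuity of $\Omega$ under rotations. Also, $\{\|\Omega_s\|_t\}\in\ell^2$ if $\Omega\in L^t$ and $t\le2$.

Put $\bar\omega_s=\sup_{s'\ge s}\omega_{s'}$. For $0<\delta\le1$, call $\omega$ \emph{$\delta$-regular} if $\omega_0=1$ and $2^{-\delta}\le\omega_{s+1}/\omega_s\le2^\delta$ for all $s$, and \emph{regular} if it is $1$-regular. Such sequences are extended by $\omega_s=1$ for $s<0$. Little is lost by assuming regularity. Indeed, if $\|\omega\|_{\ell^u}\le1$, then
\begin{equation}\label{reg}
\omega^*_s=\max\big(2^{-\delta s},\ \sup_{s'}2^{-\delta|s-s'|}\omega_{s'}\big)
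\end{equation}
is a $\delta$-regular majorant of $\omega$ with $\|\omega^*\|_{\ell^u}\le c_\delta$, and it is non-increasing if $\omega$ is.

For $\chi\in C_c^\infty(1/2,2)$ and a function $\Theta$ on $S$, let
\[K_j^\Theta(x)=2^{-jn}\chi(2^{-j}|x|)\,\Theta(x/|x|)\,.\]
The letter $\psi$ stands for a Schwartz function with $\hat\psi$ supported in $\{1/2\le|\xi|\le2\}$, and $\psi_\nu(x)=2^{\nu n}\psi(2^\nu x)$. Only finitely many $\chi$'s and $\psi$'s occur below, and we do not distinguish them in the notation. In polar coordinates,
\begin{equation}\label{polar}
\widehat{K_j^\Theta}(\xi)=\int_S\Theta(\theta)\,\hat a(2^j\xi\cdot\theta)\,d\theta\,,\qquad a(\rho)=\rho^{n-1}\chi(\rho)\,.
\end{equation}
H\"older's inequality then gives the familiar estimate, see \cite{DR},
\begin{equation}\label{decay}
|\widehat{K_j^\Theta}(\xi)|\le c\,\|\Theta\|_t\,(2^j|\xi|)^{-1/t'}\,.
\end{equation}

Suppose for now that only finitely many $\Omega_s$ are nonzero. With suitable $\chi$ and $\psi$, the kernel of $T_\Omega$ is $\sum_jK_j$, where $K_j=K_j^\Omega$, and $K_j=\sum_\nu\psi_\nu*K_j$. Our first result says that $\psi_\nu*K_j$ essentially sees only $\Omega_{j+\nu}$. Fix an integer $M>\beta+1$, and put
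\[\Sigma_s=\sum_{s'\ge0}2^{-2M|s-s'|}\,\|\Omega_{s'}\|_t\,.\]
If $\Omega$ is of class $\omega$ and $\omega$ is regular, then $\Sigma_s\le c\,2^{-s\beta}\omega_s$ for $s\ge0$.

\begin{lemma}\label{pieces}
Let $s=j+\nu$. If $s\ge0$, then $\psi_\nu*K_j$ is the sum of at most $c$ terms of the form $\psi_\nu*K_j^\Theta$, with $\|\Theta\|_t\le c\,\Sigma_s$. If $s<0$, then $\|\psi_\nu*K_j\|_1\le c\,2^s\,\Sigma_0$.
\end{lemma}
\begin{proof}
By dilation we may take $j=0$ and $\nu=s$. In polar coordinates,
\[\Delta(\chi\Theta)=\big(\chi''+(n-1)\rho^{-1}\chi'\big)\Theta+\rho^{-2}\chi\,\Delta_S\Theta\,.\]
When $s'\le s$, write $\psi_s=2^{-2Ms}\Delta^M\tilde\psi_s$ and move $\Delta^M$ to $K_0^{\Omega_{s'}}$. This gives terms of the required form with $\Theta=2^{-2Ms}\Delta_S^a\Omega_{s'}$, $0\le a\le M$.

When $s'>s$, put $\Theta'=\Delta_S^{-M}\Omega_{s'}$. The identity above, used $M$ times, gives $\chi\Omega_{s'}=\sum_{a=0}^M\Delta^a(\chi_a\Theta')$ for some $\chi_a\in C_c^\infty(1/2,2)$. Moving $\Delta^a$ to $\psi_s$, we get terms of the required form with $\Theta=2^{2as}\Theta'$.

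For $s\ge0$, \eqref{bern} shows in both cases that $\|\Theta\|_t\le c\,2^{-2M|s-s'|}\|\Omega_{s'}\|_t$. It remains to add over $s'$ the terms that have the same $\psi$ and $\chi$. For $s<0$ only the second case occurs. Since $\chi_a\Theta'$ has compact support and mean zero, each term then has $L^1$ norm at most $c\,2^s\|\Theta'\|_1$.
\end{proof}

Lemma \ref{pieces} and \eqref{decay} bound the multiplier of $T_\Omega$, and give
\begin{equation}\label{L2}
\|T_\Omega f\|_2\le c\,\Big(\sum_s2^{-s/t'}\|\Omega_s\|_t\Big)\|f\|_2\,.
\end{equation}
So, for any $\Omega$ of class $\omega$, the series $T_\Omega=\sum_sT_{\Omega_s}$ converges in the operator norm of $L^2$. We take it as the definition of $T_\Omega$; it is the usual operator when $\Omega\in L^t$.

The next two results concern the action of one piece on one atom, and on a cluster of atoms. For a cube $I$, let $j_I$ be the integer such that the side of $I$ lies in $(2^{j_I-1},2^{j_I}]$.

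\begin{lemma}\label{atom}
Let $b$ be supported in $I$, with $|b|\le1$ and $\int b=0$. If $j\ge j_I$ and $\nu=d-j_I$, then
\[\|\psi_\nu*K_j^\Theta*b\|_1\le c\,2^{-\varepsilon|d|}\,\|\Theta\|_t\,|I|\,.\]
\end{lemma}
\begin{proof}
We may assume that $I$ is centered at the origin and $j_I=0$. For $d<0$ we have $\|\psi_d*b\|_1\le c\,2^d$, which suffices. For $d\ge0$ and $\theta\in S$, define $h_\theta$ by
\[\hat h_\theta(\xi)=\big(1+(\xi\cdot\theta)^2\big)^{-1}\,\hat\psi(2^{-d}\xi)\,\hat b(\xi)\,.\]
Since $j\ge0$, $(1+y^2)\,\hat a(2^jy)$ is the Fourier transform of a function on the line with $L^1$ norm at most $c$. By \eqref{polar}, the norm to be estimated is therefore at most $c\int_S|\Theta(\theta)|\,\|h_\theta\|_1\,d\theta$.

Now, $h_\theta$ is the convolution of three finite measures with bounded first moments, so $\int(1+|x|)\,|h_\theta|\,dx\le c$. Hence $\|h_\theta\|_1\le c\,(R^{n/2}\|h_\theta\|_2+R^{-1})$ for every $R>0$. By Plancherel's theorem, $\int_S\|h_\theta\|_2^2\,d\theta\le c\,2^{-d}$. The choice $R=2^{d/(n+2)}$ yields
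\[\int_S\|h_\theta\|_1^{t'}\,d\theta\le c\int_S\|h_\theta\|_1\,d\theta\le c\,2^{-d/(n+2)}\,,\]
and the conclusion follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{cluster}
Let $n=2$, and let $|g|\le\chi_E$, where $E$ is contained in a square of side $3\cdot2^j$. Then
\[\|\psi_\nu*K_j^\Theta*g\|_1\le c\,\big(2^{2\nu}|E|\big)^{-1/(2t')}\,\|\Theta\|_t\,|E|\,.\]
\end{lemma}
\begin{proof}
The left-hand side is at most $c\,\|\Theta\|_1|E|$. By the Riesz-Thorin theorem in $\Theta$, it is enough to consider $t=\infty$. The function $K_j^\Theta*g$ is supported in a disc of radius $c\,2^j$. On the double of this disc we use the Cauchy-Schwarz inequality and \eqref{decay}, and outside it we use $\int_{|y|>2^j}|\psi_\nu|\le c\,2^{-j-\nu}$. The resulting bound is
\[c\,\|\Theta\|_\infty\big(2^j\,2^{-j-\nu}|E|^{1/2}+2^{-j-\nu}|E|\big)\le c\,\|\Theta\|_\infty\,2^{-\nu}|E|^{1/2}\,.\qedhere\]
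\end{proof}

This is the only estimate that is special to the plane. The last one is a version of the microlocal estimate of Seeger \cite{Se}, and the decomposition into sectors and slabs is his. What we need in addition is that the angular part may change with the cube and with the frequency.

\begin{lemma}\label{far}
Let $1<\tau<\min(t,2)$, and let $m\ge1$ be an integer. Let $\{Q\}$ be a finite family of disjoint dyadic cubes. For finitely many pairs $(Q,\nu)$, let $g_{Q,\nu}$ be supported in $3Q$, let $\Theta_{Q,\nu}\in L^t(S)$, and put $A_{Q,\nu}=\|\Theta_{Q,\nu}\|_t\,\|g_{Q,\nu}\|_1$. Then
\[\sum_{Q,\nu}\psi_\nu*K_{j_Q+m}^{\Theta_{Q,\nu}}*g_{Q,\nu}=G+G'\,,\]
where
\[\|G\|_\tau^\tau\le c\,2^{-\varepsilon m}\sum_{Q,\nu}A_{Q,\nu}^\tau\,|Q|^{1-\tau}\,,\qquad
\|G'\|_1\le c\,2^{m/4}\sum_{Q,\nu}2^{-(j_Q+m+\nu)}A_{Q,\nu}\,.\]
\end{lemma}
\begin{proof}
Let $\gamma=2^{-m/(4n+8)}$. Choose a maximal $\gamma$-separated set $\{\theta_\alpha\}$ in $S$, and a partition $\{S_\alpha\}$ of $S$ with $|\theta-\theta_\alpha|\le\gamma$ on $S_\alpha$. Fix $\phi\in C_c^\infty(R)$ equal to $1$ on $[-4,4]$, and let $P_{\alpha,\nu}$ be the operator with multiplier $\phi(2^{-\nu}\xi\cdot\theta_\alpha/\gamma)$. Writing $\Theta_{Q,\nu,\alpha}$ for the restriction of $\Theta_{Q,\nu}$ to $S_\alpha$, put
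\[F_{\alpha,\nu}=\sum_QK_{j_Q+m}^{\Theta_{Q,\nu,\alpha}}*g_{Q,\nu}\,,\qquad G=\sum_{\alpha,\nu}\psi_\nu*P_{\alpha,\nu}F_{\alpha,\nu}\,.\]

We begin with the remainder $G'$. Let $j=j_Q+m$, $\theta\in S_\alpha$, and $\eta=2^{-\nu}\xi$. By \eqref{polar}, the multiplier that appears in $G'$ is
\[2^{-j-\nu}\ \frac{\hat\psi(\eta)\,\big(1-\phi(\eta\cdot\theta_\alpha/\gamma)\big)}{\eta\cdot\theta}\ (2^j\xi\cdot\theta)\,\hat a(2^j\xi\cdot\theta)\,.\]
On the support of the numerator $|\eta\cdot\theta|\ge2\gamma$. So the derivatives of order at most $n+1$ of the fraction are bounded by $c\,\gamma^{-n-2}=c\,2^{m/4}$, and so is the $L^1$ norm of its inverse Fourier transform. The last factor is the Fourier transform of a measure of mass at most $c$. Integrating against $|\Theta_{Q,\nu}(\theta)|$, we obtain the bound for $G'$.

As for $G$, the map $\{F_{\alpha,\nu}\}\mapsto G$ has norm at most $c$ from $\ell^1(L^1)$ into $L^1$. Each $\xi$ lies in the support of at most $c\,\gamma^{2-n}$ of the multipliers involved, so its norm from $\ell^2(L^2)$ into $L^2$ is at most $c\,\gamma^{(2-n)/2}$. By interpolation,
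\begin{equation}\label{slabs}
\|G\|_\tau^\tau\le c\,\gamma^{(2-n)(\tau-1)}\sum_{\alpha,\nu}\|F_{\alpha,\nu}\|_\tau^\tau\,.
\end{equation}

Let $M_\alpha$ be the maximal operator over the dilates of a box with one side of length $1$, parallel to $\theta_\alpha$, and the other sides of length $\gamma$. It is the Hardy-Littlewood operator after a linear change of variables. Since $\tau'>t'$, the operator $h\mapsto(M_\alpha|h|^{t'})^{1/t'}$ is bounded on $L^{\tau'}$, uniformly in $\alpha$ and $\gamma$. The side of $Q$ is at most $\gamma2^j$. Thus, for $y\in3Q$ and every $y'\in Q$, H\"older's inequality gives
\[\int|K_j^{\Theta_{Q,\nu,\alpha}}(x-y)\,h(x)|\,dx\le c\,B_{Q,\nu,\alpha}\,\big(M_\alpha|h|^{t'}(y')\big)^{1/t'}\,,\]
where $B_{Q,\nu,\alpha}=\gamma^{(n-1)/t'}\|\Theta_{Q,\nu,\alpha}\|_t$. Average over $y'\in Q$, integrate against $|g_{Q,\nu}(y)|$, and sum over the disjoint cubes $Q$. By duality,
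\[\|F_{\alpha,\nu}\|_\tau^\tau\le c\sum_QB_{Q,\nu,\alpha}^\tau\,\|g_{Q,\nu}\|_1^\tau\,|Q|^{1-\tau}\,.\]
There are at most $c\,\gamma^{1-n}$ values of $\alpha$, and so, by H\"older's inequality again,
\[\sum_\alpha B_{Q,\nu,\alpha}^\tau\le c\,\gamma^{(n-1)(\tau-1)}\,\|\Theta_{Q,\nu}\|_t^\tau\,.\]
Substitution in \eqref{slabs} leaves the factor $\gamma^{\tau-1}=2^{-\varepsilon m}$.
\end{proof}

\section{Singular integrals on $H^{p,q}$}

The space $H^{p,q}$ consists of the distributions whose smooth maximal function belongs to $L^{p,q}$, see \cite{FRS}. We use it through the atomic decomposition of Abu-Shammala and Torchinsky. By \cite[Theorem 2.1]{AT}, every $f\in H^{p,q}$ can be written as
\begin{equation}\label{dec}
f=\sum_k\sum_{I\in\mathcal I_k}b_I\,.
\end{equation}
Here each $\mathcal I_k$ is a family of cubes with overlap at most $c$. For $I\in\mathcal I_k$, the function $b_I$ is supported in $I$, has vanishing moments up to order $[\beta]$, and satisfies $|b_I|\le2^k$. Moreover, if
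\[\mu_k=2^k\Big(\sum_{I\in\mathcal I_k}|I|\Big)^{1/p}\,,\]
then $\|\mu\|_{\ell^q}\le c\,\|f\|_{H^{p,q}}$. Conversely, every such sum satisfies $\|f\|_{H^{p,q}}\le c\,\|\mu\|_{\ell^q}$, see \cite[Theorem 2.3]{AT}. The cubes of $\mathcal I_k$ come from the set where the maximal function exceeds $c\,2^k$, so the series converges in $L^2$ when $f\in L^2$.

When we say that $T_\Omega$ maps $H^{p,q}$ into $L^{p,r}$, we mean that $\|T_\Omega f\|_{p,r}\le C\,\|f\|_{H^{p,q}}$ for $f\in L^2\cap H^{p,q}$. By \eqref{L2} and Fatou's lemma, it suffices to prove uniform estimates for finite sums of atoms and finite sums of $\Omega_s$'s.

Far from its support, the image of an atom of height $2^k$ is expected to have height $2^{k-\sigma n/p}\omega_\sigma$ on the $2^\sigma$-fold dilate of the cube. This suggests the following notation. Given a regular $\omega$ and an integer $l\ge0$, let $\sigma(l)$ be the largest integer $\sigma\ge0$ with $2^{\sigma n/p}\le2^l\omega_\sigma$. The quotient $2^{\sigma n/p}/\omega_\sigma$ increases at each step by a factor between $2$ and $c$. Therefore
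\begin{equation}\label{sigma}
2^l\,\omega_{\sigma(l)}\sim2^{\sigma(l)n/p}\,,
\end{equation}
and $\sigma(l)$ takes each value at least once and at most $c$ times. Put
\[w_l=\omega_{\sigma(l)}\quad(l\ge0)\,,\qquad w_l=2^{l/2}\quad(l<0)\,.\]
Then $\|w\|_{\ell^u}\sim\|\omega\|_{\ell^u}$ for every $u$.

Our main estimate says that the atoms in \eqref{dec} act as if they were far apart from one another. For $p<1$ this follows from an argument of Stein, Taibleson and Weiss \cite{STW}. For $p=1$ it depends on cancellation between the images of different atoms.

\begin{theorem}\label{dist}
There is $\delta>0$, depending only on $n$, $p$ and $t$, with the following property. Let $\omega$ be bounded and $\delta$-regular. If $p=1$ and $n\ge3$, assume also that $\omega$ is non-increasing. Then, for $\Omega$ of class $\omega$ and $f$ a finite sum as in \eqref{dec},
\[2^{k_0p}\,|\{|T_\Omega f|>2^{k_0}\}|\le c\sum_k(w_{k-k_0}\,\mu_k)^p\,,\quad{\rm all\ }k_0\,.\]
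\end{theorem}
\begin{proof}
Let $\lambda=2^{k_0}$, and write $f=f_1+f_2$, where $f_1$ consists of the levels $k\le k_0$. The level $k$ has $L^2$ norm at most $c\,2^{k(1-p/2)}\mu_k^{p/2}$. Thus, by \eqref{L2} and the Cauchy-Schwarz inequality,
\[\lambda^{p-2}\,\|T_\Omega f_1\|_2^2\le c\sum_{k\le k_0}2^{(k-k_0)(1-p/2)}\mu_k^p\le c\sum_{k\le k_0}(w_{k-k_0}\,\mu_k)^p\,,\]
which takes care of $f_1$. For $I\in\mathcal I_k$, $k>k_0$, put
\[\sigma_I=\sigma(k-k_0)\,,\qquad V_I=2^{n\sigma_I}|I|\,,\qquad V=\sum_IV_I\,.\]
By \eqref{sigma},
\begin{equation}\label{VI}
2^{-\sigma_I\beta}\,\omega_{\sigma_I}\,2^k\,|I|\sim\lambda V_I\,,\qquad\lambda^pV\sim\sum_{k>k_0}(w_{k-k_0}\,\mu_k)^p\,.
\end{equation}
It remains to show that $|\{|T_\Omega f_2|>\lambda/2\}|\le c\,V$. In what follows, given $I$, $j$ and $\nu$, we write $d=\nu+j_I$ and $s=j+\nu$.

Suppose first that $p<1$. By Lemma \ref{pieces} and the vanishing moments of $b_I$,
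\[\|\psi_\nu*K_j*b_I\|_1\le c\,\min\big(1,2^{d([\beta]+1)}\big)\,2^{-s\beta}\,\omega_s\,2^k|I|\,.\]
Take $\delta<\min(\beta,[\beta]+1-\beta)$, and sum over $d$ and over $j>j_I+\sigma_I$. By \eqref{VI}, the sum is at most $c\,\lambda V_I$. The terms $K_j*b_I$ with $j\le j_I+\sigma_I$ are all supported in a cube of measure $c\,V_I$. Summing over $I$ and using Chebyshev's inequality, we are done in this case.

Now let $p=1$. For $j\ge j_I$ we have
\begin{equation}\label{one}
\|\psi_\nu*K_j*b_I\|_1\le c\,2^{-\varepsilon|d|}\,\omega_s\,2^k|I|\,.
\end{equation}
For $s\ge0$ this follows from Lemmas \ref{pieces} and \ref{atom}. For $s<0$ we have $d<0$, and it follows from Lemma \ref{pieces} and the cancellation of $b_I$.

Let $x_I$ be the center of $I$, and consider the maximal dyadic cubes $Q$ such that $\sum_{x_I\in Q}V_I>|Q|$. They are disjoint, they contain all the centers, and
\[\sum_Q|Q|\le V\,,\qquad\sum_{x_I\in Q}V_I\le2^n|Q|\,.\]
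If $x_I\in Q$, the last inequality shows that $I\subseteq3Q$ and that
\[e_I=j_Q-j_I-\sigma_I+1\ge0\,.\]
For $j\le j_Q$, $K_j*b_I$ is supported in $7Q$. Hence, outside a set of measure $7^nV$, $T_\Omega f_2$ is the sum of the terms
\[\psi_{d-j_I}*K_{j_Q+m}*b_I\,,\qquad m\ge1\,,\ d\in Z\,,\ x_I\in Q\,.\]
For such a term $j\ge j_I$ and $s=\sigma_I+m+e_I+d-1$.

If $n=2$, let $U(m,e,d)$ be the sum of the terms with the given $m$ and $d$, and with $e_I=e$. If $n\ge3$, we do not sort by $e_I$: only $e=0$ is used, and $U(m,0,d)$ is the sum of all the terms with the given $m$ and $d$. Put $h=m+e$. In both cases every term of $U(m,e,d)$ satisfies
\begin{equation}\label{weights}
s\ge h+d-1\,,\qquad\omega_s\,2^k|I|\le c\,2^{\delta(h+|d|)}\,\lambda V_I\,.
\end{equation}
For $n=2$ the second inequality holds because $|s-\sigma_I|\le h+|d|$. For $n\ge3$ it holds because $s\ge\sigma_I+d$ and $\omega$ is non-increasing.

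Fix $\tau$ as in Lemma \ref{far}. We claim that, if $\delta$ is small enough, there is $\varepsilon_0>0$ such that $U(m,e,d)=G+G'$, with
\begin{equation}\label{claim}
\|G\|_\tau^\tau\le c\,2^{-\varepsilon_0(h+|d|)}\lambda^\tau V\,,\qquad\|G'\|_1\le c\,2^{-\varepsilon_0(h+|d|)}\lambda V\,.
\end{equation}
Granting this, we sum over $m$, $e$ and $d$ in $L^\tau$ and in $L^1$, and Chebyshev's inequality completes the proof.

When $|d|>h/8$, \eqref{claim} follows from \eqref{one} and \eqref{weights}, with $G=0$. So let $|d|\le h/8$. Then $s\ge7h/8-1$, and in particular $s\ge0$. Let $g_{Q,\nu}$ be the sum of the atoms in $U(m,e,d)$ with $x_I\in Q$ and $j_I=d-\nu$, and let $V_{Q,\nu}$ be the sum of the corresponding $V_I$'s. By Lemma \ref{pieces}, $U(m,e,d)$ consists of at most $c$ sums of the kind considered in Lemma \ref{far}. For each of them, by \eqref{weights},
\[A_{Q,\nu}\le c\,2^{2\delta h}\lambda V_{Q,\nu}\,,\qquad V_{Q,\nu}\le2^n|Q|\,,\qquad\sum_{Q,\nu}V_{Q,\nu}\le V\,.\]
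Applied to these pairs $(Q,\nu)$, or to any subset of them, Lemma \ref{far} gives
\begin{equation}\label{gain}
\|G\|_\tau^\tau\le c\,2^{2\tau\delta h-\varepsilon m}\Big(\max_{Q,\nu}\frac{V_{Q,\nu}}{|Q|}\Big)^{\tau-1}\lambda^\tau V\,,\qquad
\|G'\|_1\le c\,2^{2\delta h-5h/8}\lambda V\,.
\end{equation}
If $e\le m$, then $m\ge h/2$ and \eqref{claim} follows. This finishes the proof for $n\ge3$.

There remains the case $n=2$, $e>m$, in which $e>h/2$ and $|d|\le e/4$. The atoms that make up a given $g_{Q,\nu}$ have the same $j_I$ and the same $\sigma_I$. So they come from at most $c$ consecutive levels, they have bounded overlap, and each has $V_I\sim2^{-2e}|Q|$. Let $N$ be their number.

For the pairs with $N<2^e$ we have $V_{Q,\nu}\le c\,2^{-e}|Q|$, and \eqref{gain} gives \eqref{claim} for their sum. For a pair with $N\ge2^e$, the union $E$ of the cubes $I$ satisfies
\[2^{2\nu}|E|\sim2^{2d}N\ge2^{e/2}\,.\]
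By Lemma \ref{cluster} and \eqref{weights}, the contribution of this pair has $L^1$ norm at most $c\,2^{2\delta h-e/(4t')}\lambda V_{Q,\nu}$. We add all these contributions to $G'$, and \eqref{claim} is proved.
\end{proof}

We turn to the mapping properties, and first recall what is known. R. Fefferman and Soria \cite{FS} proved the $H^{1,\infty}-L^{1,\infty}$ estimate under a Dini condition on the tails of H\"ormander's integral. Abu-Shammala and Torchinsky \cite[Theorem 2.2]{AT} obtained the $H^{p,q}-L^{p,\infty}$ estimate under a condition of the same kind, of order $q/(q-p)$. For a homogeneous kernel and $p=1$, these tails correspond to a modulus of continuity that has already been integrated once against $dh/h$. The results on Weak $H^1$ in \cite{DLS} likewise assume a Dini condition with an additional logarithm; see also \cite{W}.

For rough kernels, the weak type $(1,1)$ is due to Christ \cite{C}, Christ and Rubio de Francia \cite{CR}, and, in all dimensions, Seeger \cite{Se}. Seeger and Tao \cite{ST} showed that $T_\Omega$ maps $H^1$ into $L^{1,2}$ when $\Omega\in L\log^2L$, and that the exponent $2$ cannot be lowered. For $\Omega\in L^t$, this is the case $p=q=1$, $r=2$ of the next result.

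\begin{theorem}\label{main}
Let $0<p\le1$, $p\le q\le r\le\infty$, and $1/u=1/p-1/q+1/r$. Let $\Omega$ be of class $\omega$. If $p<1$, or $n=2$, or $q=p$, then
\[\|T_\Omega f\|_{p,r}\le c\,\|\omega\|_{\ell^u}\,\|f\|_{H^{p,q}}\,.\]
In the remaining case, $p=1<q$ and $n\ge3$, we have
\[\|T_\Omega f\|_{1,r}\le c\,\|\bar\omega\|_{\ell^u}\,\|f\|_{H^{1,q}}\,.\]
\end{theorem}
\begin{proof}
Suppose that $p<1$, or $n=2$, or that $\omega$ is non-increasing. Normalize $\|\omega\|_{\ell^u}=1$, and apply Theorem \ref{dist} to the majorant \eqref{reg}. Since $1+p/r=p/u+p/q$, Young's inequality gives
\[\|T_\Omega f\|_{p,r}^p\le c\,\|\{w_l^p\}\|_{\ell^{u/p}}\,\|\{\mu_k^p\}\|_{\ell^{q/p}}\le c\,\|f\|_{H^{p,q}}^p\,.\]
This includes the second assertion, because $\Omega$ is also of class $\bar\omega$.

Only the case $p=q=1$, $n\ge3$ is left, and there $u=r$. For $r=\infty$, use what we have just proved with a constant sequence. For $r=1$, normalize $\|\omega\|_{\ell^1}=1$ and replace $\omega$ by \eqref{reg}. By \eqref{L2}, the integral of $|T_\Omega b_I|$ over $5I$ is at most $c\,2^k|I|$. Outside $5I$ only $j\ge j_I$ contributes, and by \eqref{one} the integral there is at most
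\[c\,2^k|I|\sum_d2^{-\varepsilon|d|}\sum_{j\ge j_I}\omega_{j-j_I+d}\le c\,2^k|I|\sum_d2^{-\varepsilon|d|}\big(|d|+\|\omega\|_{\ell^1}\big)\le c\,2^k|I|\,.\]

Finally, let $1<r<\infty$, and fix $f$ and $\Omega$. By the two cases just treated, the linear map
\[\{x_s\}\mapsto\sum_{\omega_s\ne0}\frac{x_s}{\omega_s}\,T_{\Omega_s}f\]
has norm at most $c\,\|f\|_{H^1}$ from $\ell^1$ into $L^1$, and from $\ell^\infty$ into $L^{1,\infty}$. For $1/r=1-\eta$ we have $(\ell^1,\ell^\infty)_{\eta,r}=\ell^r$ and $(L^1,L^{1,\infty})_{\eta,r}=L^{1,r}$, see \cite[Theorem 5.3.1]{BL}. Interpolate, and take $x=\omega$.
\end{proof}

\subsection{Necessity of the conditions}

Theorem \ref{dist} is attained by atoms that are in fact far apart. When $n\ge3$ there is a second configuration. A kernel that oscillates around an axis does not change its phase under translations along that axis, so the images of a row of atoms add up without cancellation. By choosing the length of the row we can move their common height over a long range. This is what forces the majorant $\bar\omega$.

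\begin{theorem}\label{nec}
Let $p$, $q$, $r$ and $u$ be as in Theorem \ref{main}, and let $\omega$ be a bounded regular sequence. Suppose that $T_\Omega$ maps $H^{p,q}$ into $L^{p,r}$ for every $\Omega$ of class $\omega$. Then
\begin{equation}\label{growth}
\sum_{s<L}\omega_s^p=O(L^{1-p/u})\,,\qquad L\to\infty\,,
\end{equation}
and $\omega\in\ell^u$ if $q=p$, or $q=r$, or $r=\infty$. If $p=1$ and $n\ge3$, then, in addition, $\bar\omega\in\ell^{q'}$.
\end{theorem}
\begin{proof}
Constants may now depend on $\omega$. The sequences $\{\Omega_s\}$ with $\sup_s2^{s\beta}\|\Omega_s\|_t/\omega_s<\infty$ form a Banach space. By \eqref{L2} and Fatou's lemma, those for which $T_\Omega$ has norm at most $N$ form a closed set. By Baire's theorem, the operators of class $\omega$ are therefore uniformly bounded.

Write $x=(x',x'')\in R^2\times R^{n-2}$, and let $\varphi$ be the polar angle of $x'$. Let $\zeta$ be a smooth function of $|\theta'|$, equal to $0$ for $|\theta'|\le1/4$ and to $1$ for $|\theta'|\ge1/2$, and put
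\[Y_s(\theta)=\zeta(\theta)\,e^{i2^s\varphi}\,,\qquad\theta\in S\,.\]
Since $Y_s$ is orthogonal to the polynomials of degree less than $2^s$, its Littlewood-Paley piece of index $s'$ vanishes for $s'<s-1$. For the other $s'$, it is bounded by $c\,2^{2M(s-s')}$, by \eqref{bern}. So every finite sum $\sum\pm2^{-s\beta}\omega_sY_s$ is of class $c\,\omega$.

For random signs, $|\sum\pm z_s|\ge\max|z_s|$ with probability at least $1/2$. Also, $\|F\|_{p,r}^p$ is equivalent to a norm of the distribution function of $F$, because $r\ge p$. Averaging over the signs, we see that
\begin{equation}\label{max}
\|T^*f\|_{p,r}\le c\,\|f\|_{H^{p,q}}\,,\qquad T^*f=\sup_s2^{-s\beta}\omega_s\,|T_{Y_s}f|\,.
\end{equation}

Let $b$ be a high power of the Laplacian applied to a non-negative bump supported in $|y|\le1/2$, normalized so that $|b|\le1$. Then $b$ has the required vanishing moments, and $\hat b\ne0$ for $1/2\le|\xi|\le1$. If $s$ is large, $2^s\le|x'|\le2^{s+1}$, and $|x''|\le2^s$, Taylor's formula gives
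\[T_{Y_s}b(x)=|x|^{-n}\,e^{i2^s\varphi(x)}\big(\hat b(2^s\nabla\varphi(x))+O(2^{-s})\big)\,,\]
and $|2^s\nabla\varphi(x)|=2^s/|x'|$ lies in $[1/2,1]$. Observe that $\varphi$ does not depend on $x''$. Let $b^D$ be the sum of the translates of $b$ by $0,1,\ldots,D-1$ units in the direction of $x_n$. Here $D=1$ if $n=2$, and $1\le D\le2^{s-1}$ otherwise. Then, for $s\ge s_0$,
\[|T_{Y_s}b^D|\ge c\,D\,2^{-sn}\quad{\rm on}\quad E_s=\{2^s\le|x'|\le2^{s+1},\ |x''|\le2^{s-1}\}\,.\]

Given finitely many $\mu_k>0$ and integers $D_k$, put
\[f(x)=\sum_k2^k\,b^{D_k}\big((x-z_k)/\rho_k\big)\,,\qquad2^{kp}D_k\,\rho_k^n=\mu_k^p\,.\]
Then $\|f\|_{H^{p,q}}\le c\,\|\mu\|_{\ell^q}$. The image of each summand under $T_{Y_s}$ tends to $0$ at infinity. So, for any finite set of admissible values of $s$, we can choose the $z_k$'s so far apart that the sets $z_k+\rho_kE_s$ with different $k$ are disjoint, and
\begin{equation}\label{lower}
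T^*f\ge c\,2^kD_k\,\omega_s\,2^{-sn/p}\quad{\rm on}\quad z_k+\rho_kE_s\,.
\end{equation}
The last set has measure comparable to $2^{sn}\rho_k^n$.

First take $D_k=1$ and $s=\sigma(k-k_0)$. By \eqref{sigma} and \eqref{lower}, for some fixed $l_0$ and for $k_0$ in any given finite range,
\[2^{k_0p}\,|\{T^*f>c\,2^{k_0}\}|\ge c\sum_{k\ge k_0+l_0}(w_{k-k_0}\,\mu_k)^p\,.\]
By \eqref{max}, convolution with the positive sequence $\{w_l^p\}$ must map $\ell^{q/p}$ into $\ell^{r/p}$. Testing on the characteristic functions of intervals gives \eqref{growth}. When $q=p$, $q=r$, or $r=\infty$, the norm of this convolution is $\|w\|_{\ell^u}^p$, and so $\omega\in\ell^u$.

Now let $p=1<q$ and $n\ge3$. For each large $j$, let $s_j$ be a point of $[2^j,2^{j+1})$ where $\omega$ is largest. For $s=s_j$ and $D=2^a$, $0\le a<s$, let $k$ be the integer with
\[1\le2^kD\,\omega_s\,2^{-sn}<2\,.\]
Since $2^{-s}\le\omega_s\le c$, these are $s$ different values of $k$, all comparable to $s$. If $j$ is restricted to one residue class modulo a large constant, no $k$ is used twice. Write $s(k)$ and $D_k$ for the values that belong to $k$. By \eqref{lower},
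\[|\{T^*f>c\}|\ge c\sum_k2^{s(k)n}\,2^{-k}D_k^{-1}\mu_k\ge c\sum_k\omega_{s(k)}\,\mu_k\,.\]
By \eqref{max} this is at most $c\,\|\mu\|_{\ell^q}$, for every finitely supported $\mu$. Duality, for each residue class, gives $\sum_js_j\,\omega_{s_j}^{q'}<\infty$. Consequently,
\[\sum_{s\ge1}\bar\omega_s^{\,q'}\le\sum_j2^j\sum_{j'\ge j}\omega_{s_{j'}}^{q'}\le2\sum_j2^j\,\omega_{s_j}^{q'}<\infty\,.\qedhere\]
\end{proof}

Theorems \ref{main} and \ref{nec} together settle the $H^{p,q}-L^{p,\infty}$ problem for the classes defined by bounded regular sequences. With $1/u=1/p-1/q$, all the operators of class $\omega$ map $H^{p,q}$ into $L^{p,\infty}$ if and only if
\[\omega\in\ell^u\quad(p<1{\rm\ or\ }n=2)\,,\qquad\bar\omega\in\ell^u\quad(p=1,\ n\ge3)\,.\]
For every $r$, \eqref{growth} shows that $u$ cannot be increased. In fact, for the sequences allowed in Theorem \ref{dist}, the proofs give an exact criterion for all $p\le q\le r$: convolution with $\{w_l^p\}$ must map $\ell^{q/p}$ into $\ell^{r/p}$.

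In Theorem \ref{main}, $L^{p,r}$ may be replaced by $H^{p,r}$. Indeed, $T_\Omega$ commutes with the Riesz transforms, and these preserve $H^{p,q}$. Moreover, by subharmonicity, the $H^{p,r}$ quasinorm of an $L^2$ function is controlled by the $L^{p,r}$ quasinorms of the function and of finitely many of its iterated Riesz transforms, see \cite[Chapter III]{St}.

Here are some consequences for $p=1$. If $n=2$ and $\Omega\in L^t(S)$ has mean zero, for some $t>1$, then $\Omega$ is of class $\omega$ with $\omega\in\ell^2$, after lowering $t$ if necessary. Hence $T_\Omega$ maps $H^{1,q}(R^2)$ into $H^{1,r}(R^2)$ and into $L^{1,r}(R^2)$ whenever $q\ge1$ and $1/q-1/r\ge1/2$.

For $n\ge3$, take $t=\infty$, and let $\omega$ be the majorant \eqref{reg} of the sequence that equals $j^{-2}$ at $s=2^j$, $j\ge1$, and $0$ elsewhere. Since $\omega\in\ell^1$, every $\Omega$ of class $\omega$ is continuous, and $T_\Omega$ maps $H^1$ into $L^1$. But $\bar\omega\notin\ell^{q'}$ for any $q>1$. The category argument in the proof of Theorem \ref{nec} then shows that, for a generic $\Omega$ in this class, $T_\Omega$ maps no $H^{1,q}$, $q>1$, into $L^{1,\infty}$.

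In every dimension, if $\Omega\in L^t(S)$ has mean zero and $u<\infty$, the condition
\[\int_0^1\Lambda(h)^u\,\frac{dh}h<\infty\,,\qquad\frac1u=1-\frac1q+\frac1r\,,\]
on its $L^t$ modulus of continuity suffices for the $H^{1,q}-L^{1,r}$ estimate. So the ordinary Dini condition, with no additional logarithm, makes $T_\Omega$ bounded on $H^{1,q}$ for all $1\le q\le\infty$, Weak $H^1$ included. For the $H^{1,q}-L^{1,\infty}$ estimate with $q<\infty$, even less than the Dini condition is enough.

Finally, the hypothesis $t>1$ cannot be dropped when $p=1$. Let $L$ be a large integer, and let $\Omega=\Omega_+-\Omega_-$, where $\Omega_\pm$ are standard non-negative bumps with integral $1$. We take $\Omega_+$ supported within $2^{-L}$ of $e_1=(1,0,\ldots,0)$, and $\Omega_-$ fixed and supported within an angle $\pi/4$ of $(0,1,0,\ldots,0)$. Measured with $t=1$, we have $\omega_s\le c\min(1,2^{L-s})$, so $\|\bar\omega\|_{\ell^{q'}}\le c\,L^{1/q'}$.

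Let $C_\pm$ be two halves of the unit cube of $R^{n-1}$, and let $b=\pm1$ on $[0,1]\times C_\pm$ and $b=0$ elsewhere. For $L/4\le k\le L/2$, put
\[g_k(x)=2^k\sum_{0\le a<2^{L-k}}b(x-a2^ke_1)\,.\]
Consider the points $x$ with $2^{L-5}\le x_1\le2^{L-4}$, with $x_1$ at distance at least $2^{k-2}$ from $2^kZ$, and with the other coordinates in $C_+$, at distance at least $1/8$ from its boundary. They form a set of measure at least $c\,2^L$. From such a point the cone of $\Omega_-$ meets no atom, and the cone of $\Omega_+$ meets only their positive halves. Thus
\[T_\Omega g_k(x)\ge c\sum_{1\le a\le2^{L-k-5}}\frac1a\ge c\,L\,.\]
A sum $f$ of widely separated translates of the $g_k$'s then satisfies $\|f\|_{H^{1,q}}\le c\,2^LL^{1/q}$ and $\|T_\Omega f\|_{1,\infty}\ge c\,2^LL^2$. So the norm of $T_\Omega$ is at least $c\,L^{1+1/q'}$. The extra factor $L$ is the integration of the modulus of continuity that is built into the hypotheses of \cite{FS} and \cite{AT}, and with $t=1$ it cannot be avoided.

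We have not settled two questions. When $p=1$, $n\ge3$ and $1<q\le r<\infty$, our necessary and our sufficient conditions do not coincide for sequences that are not monotone. Also, we have not treated size conditions between $L^1$ and $L^t$, such as $L\log L$; in that respect the theorem of Seeger and Tao remains stronger for $q=1$, $r=2$.

\begin{thebibliography}{99}
\bibitem{AT} W. Abu-Shammala and A. Torchinsky, \emph{The Hardy-Lorentz spaces $H^{p,q}(R^n)$}, Studia Math. 182 (2007), 283--294; arXiv:0704.0054.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.
\bibitem{C} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. 128 (1988), 19--42.
\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators, II}, Invent. Math. 93 (1988), 225--237.
\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.
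\bibitem{DLS} Y. Ding, S. Lu and S. Shao, \emph{Integral operators with variable kernels on weak Hardy spaces}, J. Math. Anal. Appl. 317 (2006), 127--135.
\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.
\bibitem{FRS} C. Fefferman, N. M. Rivi\`ere and Y. Sagher, \emph{Interpolation between $H^p$ spaces: the real method}, Trans. Amer. Math. Soc. 191 (1974), 75--81.
\bibitem{FS} R. Fefferman and F. Soria, \emph{The space Weak $H^1$}, Studia Math. 85 (1987), 1--16.
\bibitem{Se} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. 9 (1996), 95--105.
\bibitem{ST} A. Seeger and T. Tao, \emph{Sharp Lorentz space estimates for rough operators}, Math. Ann. 320 (2001), 381--415.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
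\bibitem{STW} E. M. Stein, M. H. Taibleson and G. Weiss, \emph{Weak type estimates for maximal operators on certain $H^p$ classes}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 81--97.
\bibitem{W} H. Wang, \emph{Singular and fractional integral operators with variable kernels on the weak Hardy spaces}, arXiv:1304.0625.
\end{thebibliography}
\end{document}
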